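# Sharp Berry–Esseen bounds and stable limit theorems under conditional neighborhood dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Song proved a Berry–Esseen bound under conditional neighborhood dependence. In the standard bounded-degree case it has order $n^{-1/4}$. We obtain the optimal order $n^{-1/2}$, remove the logarithm and the fourth moments, replace the maximum degree by local neighborhood sums, and prove a matching converse. The main theorem assumes only that each summand is centered given its non-neighbors. For dependency graphs it contains Janisch's 2026 bound, up to the constant, and shows that the finer Barbour–Karoński–Ruciński bound holds in Kolmogorov distance. We also prove a stable Donsker theorem for graphs of unbounded degree.

## 1. Introduction

### 1.1 Setting

Fix an undirected graph on a set $I$ of $n$ vertices. Let $N_i$ consist of $i$ and its neighbors. Put
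$$d_i=|N_i|,\qquad D=\max_i d_i,\qquad \bar d=\frac1n\sum_i d_i,\qquad \nu(A)=\bigcup_{i\in A}N_i\setminus A .$$
Let $X=(X_i)_{i\in I}$ be square integrable, and let $W=\sum_iX_i$. The variable $Z$ is standard normal and independent of everything else, with distribution function $\Phi$. We write $d_K$ for Kolmogorov distance and $C,c$ for positive absolute constants.

Let $\mathcal M_i$, $i\in I$, be σ-fields containing a common σ-field $\mathcal G$. Put $\mathcal M_A=\mathcal G\vee\bigvee_{i\in A}\mathcal M_i$ and $E_{\mathcal G}=E[\,\cdot\mid\mathcal G]$. Following Lee and Song [LS], $X$ is *conditionally neighborhood dependent* (CND) if
$$\sigma(X_A)\vee\mathcal M_A\ \text{ and }\ \sigma(X_{A'})\vee\mathcal M_{A'}\ \text{ are independent given }\mathcal M_{\nu(A)}$$
whenever $A,A'$ are disjoint and no edge joins them. We call $X$ *centered CND* if also $E[X_i\mid\mathcal M_{\nu(i)}]=0$. Trivial $\mathcal M_i$ give dependency graphs, and $\mathcal M_i=\sigma(X_i)$ gives Markov random fields. Define
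$$V=\sum_i\sum_{j\in N_i}E[X_iX_j\mid\mathcal M_{\nu(\{i,j\})}],\qquad \Delta=\sup_z|P(W\le z\mid\mathcal G)-\Phi(z)|.$$

### 1.2 The best previous results

**CND.** Let $X$ be centered CND with $E_{\mathcal G}W^2=1$. Put $\mu_p=\max_i(E_{\mathcal G}|X_i|^p)^{1/p}$ and $a=nD\bar d\mu_3^3$. With our convention for degrees, [LS, Theorem 3.1] states that on $\{a\le1\}$,
$$\Delta\le C\Big(\sqrt a+\log(1/a)\sqrt{nD^2\bar d\mu_4^4+\operatorname{Var}(V\mid\mathcal G)}\Big).\tag{1}$$

**Dependency graphs.** Let $EW^2=1$. Following Chen and Shao [CS04], Janisch and Lehéricy [JL], and Cai, Shao and Zhang [CSZ], Janisch [J] proved in November 2026 that
$$d_K(W,Z)\le CD\sum_iE\big[X_i^2\min(1,D|X_i|)\big].\tag{2}$$
This settled conjectures of Raič and of [JL]. The proof uses the independence of $(X_i,X_j)$ from the distant summands, which fails under CND.

For bounded Lipschitz test functions, Barbour, Karoński and Ruciński [BKR] bounded the error by a multiple of
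$$\beta_{\rm BKR}=\sum_i\sum_{j,k\in N_i}\big(E|X_iX_jX_k|+E|X_iX_j|\,E|X_k|\big).$$
This is at most $2D^2\sum_iE|X_i|^3$, and can be far smaller. Kolmogorov bounds of the same order are known for special sums, such as subgraph counts [PS, ER]. I know of no such bound for general dependency graphs.

**Conditionally centered fields.** Centered CND implies the much weaker condition
$$E[X_i\mid X_k,\ k\notin N_i]=0\qquad(i\in I).\tag{CC}$$
Qualitative limit theorems under conditions of this kind are due to Jensen and Künsch [JK] and Comets and Janžura [CJ]. The Stein coupling bounds of Chen and Röllin [CR] also apply. They are of first order in the fluctuation of the variance, and their Kolmogorov versions require boundedness or further error terms.

### 1.3 New results

Put $\psi(t)=\min(|t|,t^2)$ and
$$Y_i=\sum_{j\in N_i}X_j,\quad Q=\sum_iX_iY_i,\quad x_i=|X_i|,\quad y_i=\sum_{j\in N_i}x_j,\quad q_i=\sum_{j\in N_i}x_jy_j,$$
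$$\Lambda=\sum_iE\,x_i\big(\psi(y_i)+\psi(\sqrt{q_i})\big).$$
Second moments suffice for $\Lambda<\infty$. By symmetry of the graph, $\sum_ix_iq_i=\sum_ix_iy_i^2$, so
$$\Lambda\le2\sum_i\sum_{j,k\in N_i}E|X_iX_jX_k|.\tag{3}$$
Under (CC) we have $EQ=EW^2$. Write $Q_\pm=\max(\pm Q,0)$.

**Theorem 1.** *Assume only* (CC).

(a) *We have* $\ d_K\big(W,\sqrt{Q_+}\,Z\big)\le C\Lambda+P(Q<1/4)$.

(b) *If $EW^2=1$, then*
$$d_K(W,Z)\le C\big(\Lambda+E\psi(Q-1)\big),\qquad E\psi(Q-1)\le C\big(\Lambda+d_K(W,Z)\big).$$

**Theorem 2.** *Let $X$ be centered CND with $E_{\mathcal G}W^2=1$. Put $m_i=(E_{\mathcal G}|X_i|^3)^{1/3}$ and $\varepsilon=\min(\varepsilon_1,\varepsilon_2)$, where*
$$\varepsilon_1=\sum_im_i\Big(\sum_{j\in N_i}m_j\Big)^2,\qquad \varepsilon_2=D\sum_iE_{\mathcal G}\big[X_i^2\min(1,D|X_i|)\big].$$
*Then, almost surely,*
$$c\,E_{\mathcal G}\psi(V-1)-C\varepsilon\ \le\ \Delta\ \le\ C\,E_{\mathcal G}\psi(V-1)+C\varepsilon .$$
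*In particular,*
$$\Delta\le C\Big(\mu_3^3\sum_id_i^2+\operatorname{Var}(V\mid\mathcal G)\Big).\tag{4}$$

Since $\mu_3^3\sum_i d_i^2\le a$, the bound (4) squares both the leading term and the variance term of (1). The lower bound shows that $E_{\mathcal G}\psi(V-1)$ is the exact order of $\Delta$ whenever it exceeds a large multiple of $\varepsilon$.

The order of $\varepsilon$ cannot be improved either. Take $n/D$ independent cliques, each carrying $D$ copies of one symmetric variable $\pm(nD)^{-1/2}$, with trivial $\mathcal M_i$. Then $V=1$ and $\Delta\asymp\sqrt{D/n}=\varepsilon$.

For dependency graphs $V=1$, so Theorem 2 contains (2). We also obtain the following.

**Theorem 3.** *For centered variables with a dependency graph and $EW^2=1$,*
$$d_K(W,Z)\le C\beta_{\rm BKR}.$$

For example, if $|X_i|\asymp n^{-1/2}$, $\sum_i d_i^2=O(n)$ and $D\asymp\sqrt n$, this gives $O(n^{-1/2})$, while the right side of (2) diverges.

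Section 7 treats empirical processes. Lee and Song also allow directed neighborhood systems. For these, Theorem 1 applies to the symmetrized graph; our other results concern undirected graphs.

**Method.** We use Stein's method with a randomized concentration inequality, in the tradition of [CS04, CS07]. Smoothing the Stein solution and using the bounded variation of its derivative is also a step in [J]. The main new ingredient is Lemma 5. It uses a *random* smoothing width and a test function whose Taylor remainder is dominated pointwise by its own derivative. This replaces both independence and induction.

## 2. A first-order expansion

Assume (CC) in Sections 2–5. For a function $F$ of $X$, let $F^{(i)}$ be its value after setting $X_k=0$ for all $k\in N_i$. Put
$$\bar y_j=\min(1,y_j),\qquad B=\sum_jx_j\bar y_j^2 .$$
Then $EB\le\Lambda$. If $\gamma$ is $L$-Lipschitz on $[0,1]$ and $\gamma(0)=0$, symmetry of the graph gives
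$$\Big|\sum_jx_j\gamma(\bar y_j)-\sum_jx_j^{(i)}\gamma(\bar y_j^{(i)})\Big|\le L\sum_{j\in N_i}x_jy_j+L\sum_jx_j\sum_{k\in N_j\cap N_i}x_k=2Lq_i.\tag{5}$$
From (5) and the definition of $Q$,
$$0\le B-B^{(i)}\le4q_i,\qquad |Q-Q^{(i)}|\le2q_i.\tag{6}$$

Call a random function $G(w)=G(w;X)$, continuously differentiable in $w$, *admissible* if
$$\sup_w|G(w)|\in L^2,\qquad |G'|\le C,\qquad \sup_w|G(w)-G^{(i)}(w)|\le C\psi(\sqrt{q_i})\quad\text{for all }i.$$
Since $\psi(\sqrt q)\ge\min(1,q)$, the last condition holds whenever $|G|\le C$ identically and $|G-G^{(i)}|\le Cq_i$. Write
$$R_G(w,y)=G(w-y)-G(w)+yG'(w).$$

**Lemma 4.** *If $G$ is admissible, then*
$$\big|E[QG'(W)-WG(W)]\big|\le C\Lambda+E\sum_{i:\,y_i\le1}x_i|R_G(W,Y_i)|.$$
*If also $|G''|\le C$, the right side is at most $C\Lambda$.*

*Proof.* We have the identity
$$\sum_iX_iG(W-Y_i)=WG(W)-QG'(W)+\sum_iX_iR_G(W,Y_i).$$
The variable $G^{(i)}(W-Y_i)$ is a square-integrable function of $(X_k)_{k\notin N_i}$, so it is orthogonal to $X_i$. Hence the expectation of the left side has modulus at most $C\sum_iEx_i\psi(\sqrt{q_i})$.

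If $y_i>1$, then $|R_G(W,Y_i)|\le Cy_i=C\psi(y_i)$. This proves the first claim. The second follows from $|R_G(W,Y_i)|\le Cy_i^2$. ∎

## 3. A multiscale concentration inequality

Assume in this section that $0<\Lambda\le1$. Let $\theta(v)=(1-|\log_4v|)_+$ for $v>0$, and $\theta(v)=0$ otherwise. This function is Lipschitz and supported on $[1/4,4]$. Define
$$\kappa=\theta(Q)(1-B)_+,\qquad r=32B+\Lambda,\qquad p(s)=\frac1{1+s^2},$$
$$H_u(w)=p\Big(\frac{w-u}{r}\Big)+\sum_j\frac{x_j\bar y_j^2}{r+\bar y_j}\;p\Big(\frac{w-u}{r+\bar y_j}\Big).$$
Note that $0\le H_u\le1+B/r\le2$.

**Lemma 5.** *For every $u\in\mathbb R$, $\ E[\kappa H_u(W)]\le C\Lambda$.*

*Proof.* The identity $p(s+h)-p(s)=p(s)p(s+h)\big(h^2-2h(s+h)\big)$ gives
$$|p(s+h)-p(s)|\le p(s)\big(|h|+h^2p(s+h)\big).$$
Integrating over $h$ between $0$ and $t$, and using $\int p=\pi$, we obtain for all real $s,t$
$$|\arctan(s+t)-\arctan s-tp(s)|\le4t^2p(s).\tag{7}$$

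Take $G=\kappa S$, where
$$S(w)=r\arctan\frac{w-u}{r}+\sum_jx_j\bar y_j^2\arctan\frac{w-u}{r+\bar y_j}-(r+B)\arctan w .$$
Then $S'=H_u-(r+B)p$. On $\{B\le1\}$ we have $r+B\le34$. So $G$ and $G'$ are bounded by absolute constants.

*Admissibility.* We first show that $|S-S^{(i)}|\le Cq_i$. By (6), $0\le r-r^{(i)}\le128q_i$. This and (6) handle the first and third terms of $S$, because $s\mapsto s\arctan(t/s)$ is $\frac\pi2$-Lipschitz on $(0,\infty)$.

For the middle term we use $|\partial_s\arctan(t/s)|\le1/(2s)$. With $r$ held fixed, the function $y\mapsto y^2\arctan\frac{w-u}{r+y}$ is $4$-Lipschitz on $[0,1]$. By (5), replacing all $(x_j,\bar y_j)$ by $(x_j^{(i)},\bar y_j^{(i)})$ changes the term by at most $8q_i$. Replacing $r$ by $r^{(i)}$ afterwards changes it by at most
$$B^{(i)}\,\frac{r-r^{(i)}}{2r^{(i)}}\le2q_i .$$

Now write $G-G^{(i)}=\kappa(S-S^{(i)})+(\kappa-\kappa^{(i)})S^{(i)}$. If $B^{(i)}\ge1$, both $\kappa$ and $\kappa^{(i)}$ vanish. Otherwise $|S^{(i)}|\le C$, and $|\kappa-\kappa^{(i)}|\le Cq_i$ by (6). Thus $G$ is admissible.

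*The estimate.* Since $|w|(\pi/2-\arctan|w|)\le1$, we have $wS(w)\le r+B$. Also $Q\in[1/4,4]$ when $\kappa\ne0$. Therefore
$$QG'(W)-WG(W)\ge\tfrac14\kappa H_u(W)-5(r+B).$$
Every scale in $H_u$ is at least $r$, so (7) gives $|R_G(w,y)|\le4\kappa y^2\big(H_u(w)/r+r+B\big)$. As $B/r\le1/32$,
$$\sum_{i:\,y_i\le1}x_i|R_G(W,Y_i)|\le\tfrac18\kappa H_u(W)+136B.$$
Lemma 4 and $E(r+B)\le34\Lambda$ now give
$$\tfrac14E[\kappa H_u(W)]\le C\Lambda+\tfrac18E[\kappa H_u(W)].$$
The expectation is finite, so the lemma follows. ∎

## 4. The upper bounds in Theorem 1

Let $h$ be bounded with three bounded continuous derivatives. For $v\ge0$ put
$$g_h(w,v)=-\int_0^1Eh'\big(tw+\sqrt{v(1-t^2)}\,Z\big)\,dt .$$
Primes will denote derivatives in $w$. Differentiating $Eh(tw+\sqrt{v(1-t^2)}Z)$ in $t$ and integrating over $[0,1]$ gives the standard identity
$$vg_h'-wg_h=h(w)-Eh(\sqrt vZ).\tag{8}$$
Let $\phi_v$ be the $N(0,v)$ density. For $v>0$, the unique bounded solution of (8) is
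$$(v\phi_v(w))^{-1}\int_{-\infty}^w\big(h-Eh(\sqrt vZ)\big)\phi_v .$$
Fix $z$, take $h(w)=\Phi((z-w)/\eta)$, and let $\eta\downarrow0$ in both formulas. We obtain
$$f(w,v):=\int_0^1\phi_{v(1-t^2)}(z-tw)\,dt=\frac{\Phi\big((w\wedge z)/\sqrt v\big)\,\Phi\big(-(w\vee z)/\sqrt v\big)}{v\phi_v(w)}.\tag{9}$$
This function satisfies
$$vf'-wf=1\{w\le z\}-\Phi(z/\sqrt v),\tag{10}$$
and we use (10) to define $f'$ at $w=z$.

**Lemma 6.** *On $\mathbb R\times[1/4,4]$ we have $|f|,|f'|,|\partial_vf|\le C$. There is a measure $\mu$, depending only on $z$, with $\mu(\mathbb R)\le C$ and*
$$|f'(w_2,v)-f'(w_1,v)|\le\mu([w_1,w_2])\qquad(w_1\le w_2,\ \ 1/4\le v\le4).$$

*Proof.* The integrand in (9) and its $v$-derivative are bounded by $C(1-t^2)^{-1/2}$. This bounds $f$ and $\partial_vf$. By (10), the remaining claims follow once $|\partial_w(wf)|$ is dominated, uniformly in $v$, by a function of integral at most $C$. We may then take $\mu$ to be four times the sum of this density and a unit mass at $z$.

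The function $M(t)=\Phi(t)/\phi_1(t)=\int_0^\infty e^{ts-s^2/2}ds$ satisfies $M'=1+tM$. Hence
$$(tM)'=J(t):=\int_0^\infty s^2e^{ts-s^2/2}\,ds .$$
By (9),
$$\partial_w(wf)=\begin{cases}v^{-1/2}\,\Phi(-z/\sqrt v)\,J(w/\sqrt v),&w<z,\\ v^{-1/2}\,\Phi(z/\sqrt v)\,J(-w/\sqrt v),&w>z.\end{cases}$$
By the symmetry $(w,z)\mapsto(-w,-z)$, we may assume $z\ge0$. Outside $[0,z]$ the expression is at most $2J(-|w|/2)$, and $\int_0^\infty J(-t)\,dt=1$.

On $[0,z]$ we use $J(t)\le C(1+t^2)e^{t^2/2}$ and $\Phi(-t)\le Ce^{-t^2/2}/(1+t)$, valid for $t\ge0$. They give the bound $C(1+z)e^{-z(z-w)/8}$, whose integral over $[0,z]$ is at most $C$. ∎

**Proof of Theorem 1(a).** We first show that
$$\Big|E\,\theta(Q)\big(1\{W\le z\}-\Phi(z/\sqrt Q)\big)\Big|\le C\Lambda.\tag{11}$$
This is trivial if $\Lambda>1$, or if $\Lambda=0$, in which case $X=0$. Otherwise use the notation of Section 3 and put
$$G(w)=\kappa\int_0^1f(w+rt,Q)\,dt ,$$
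with $G=0$ when $\kappa=0$. The function $\theta(v)f(w,v)$, extended by zero, is bounded and Lipschitz on $\mathbb R^2$. So $G$ is admissible by (6).

If $|\tilde w-w|\le y$, Lemma 6 and Fubini's theorem give
$$|G'(\tilde w)-G'(w)|\le\kappa\int\min\Big(1,\frac yr\Big)1\{|w-u|\le r+y\}\,\mu(du)\le4\kappa\int\frac{y}{r+y}\,p\Big(\frac{w-u}{r+y}\Big)\mu(du).$$
Since $|Y_i|\le y_i$, it follows that
$$\sum_{i:\,y_i\le1}x_i|R_G(W,Y_i)|\le4\int\kappa H_u(W)\,\mu(du).$$
Lemmas 4 and 5 therefore give $|E[QG'(W)-WG(W)]|\le C\Lambda$.

On the other hand, by (10),
$$QG'(W)-WG(W)=\kappa\int_0^1\Big(1\{W+rt\le z\}-\Phi(z/\sqrt Q)+rt\,f(W+rt,Q)\Big)dt .$$
This differs from the integrand of (11) by at most $B+Cr+\kappa1\{|W-z|\le r\}$. The last term is at most $2\kappa H_z(W)$, so Lemma 5 proves (11).

Now apply (11) to the field $2^{-k}X$ at the point $2^{-k}z$, for each integer $k\ge-1$. The value of $\Lambda$ for this field is at most $2\cdot4^{-k}\Lambda$. The sum $\sum_{k\ge-1}\theta(4^{-k}v)$ lies in $[0,1]$ and equals $1$ for $v\ge1/4$. Summing over $k$ proves (a). ∎

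**Proof of the first inequality in Theorem 1(b).** Let $F(v)=P(\sqrt{v_+}Z\le z)$. On $[1/2,3/2]$ its first two derivatives are bounded uniformly in $z$, and $0\le F\le1$ everywhere. Thus
$$|F(v)-F(1)-F'(1)(v-1)|\le C\psi(v-1)\qquad(v\in\mathbb R).$$
Since $EQ=1$, we get $d_K(\sqrt{Q_+}Z,Z)\le CE\psi(Q-1)$. Combine this with (a) and $P(Q<1/4)\le2E\psi(Q-1)$. ∎

## 5. The converse

**Lemma 7.** (i) $E\psi(Q_-)\le C\Lambda$.

(ii) *If $h\in C^3$ is bounded and $|h'|,|h''|,|h'''|\le1$, then*
$$|Eh(W)-Eh(\sqrt{Q_+}Z)|\le C\Lambda+EQ_- .$$

*Proof.* (i) Put $s=Q_-$ and
$$G(w)=\frac{s}{\sqrt{1+s}}\arctan\frac{w}{\sqrt{1+s}}.$$
Then $|G|\le2\sqrt s\in L^2$, $|G'|\le1$, $|G''|\le1$ and $|\partial_sG|\le2(1+s)^{-1/2}$. Changing $s$ by $\eta$ therefore changes $G$ by at most $4\psi(\sqrt{|\eta|})$. By (6), $G$ is admissible. With $t=W/\sqrt{1+s}$,
$$WG(W)-QG'(W)=s\,t\arctan t+\frac{s^2}{1+s}p(t)\ge\frac{s^2}{1+s}\ge\frac{\psi(s)}2,$$
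because $t\arctan t\ge t^2p(t)=1-p(t)$. Apply Lemma 4.

(ii) The functions $g_h,g_h',g_h'',\partial_vg_h$ are bounded by $1$. So $G=g_h(\cdot,Q_+)$ is admissible. By (8),
$$QG'(W)-WG(W)=h(W)-E[h(\sqrt{Q_+}Z)\mid X]-Q_-G'(W).$$
Apply Lemma 4 again. ∎

**Proof of the second inequality in Theorem 1(b).** Take $h(w)=\frac12e^{-w^2/2}$ in Lemma 7(ii). It has total variation $1$, so $|Eh(W)-Eh(Z)|\le d_K(W,Z)$. Also $Eh(\sqrt vZ)=\frac12(1+v)^{-1/2}$. Since $EQ=1$, the function
$$\gamma(v)=(1+v_+)^{-1/2}-2^{-1/2}+2^{-5/2}(v-1)-2v_-$$
satisfies $E\gamma(Q)\le2d_K(W,Z)+C\Lambda$.

On $[0,\infty)$ we have $\gamma''>0$ and $\gamma(1)=\gamma'(1)=0$. Hence $\gamma(v)\ge c\psi(v-1)$ there. For $v=-s<0$ we have $\gamma(v)\ge\frac1{10}-3s$ and $\psi(v-1)=1+s$. Since $4s\le\frac1{20}+C\psi(s)$, we conclude that
$$c\,\psi(v-1)\le\gamma(v)+C\psi(v_-)\qquad(v\in\mathbb R).$$
Take expectations at $v=Q$ and use Lemma 7(i). ∎

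## 6. Proofs of Theorems 2 and 3

Let $X$ be centered CND. In this section, unconditioned expectations and norms are understood conditionally on $\mathcal G$. Almost surely, the conditional law of $X$ given $\mathcal G$ satisfies (CC), since (CC) can be tested on countably many functions. So Theorem 1 applies to that law.

For $j\in N_i$ put
$$\eta_{ij}=X_iX_j-E[X_iX_j\mid\mathcal M_{\nu(\{i,j\})}],\qquad a_i=\sum_{j\in N_i}|\eta_{ij}|,\qquad b_i=\sum_{k\in N_i}a_k,$$
and let $\Gamma=\sum_iE\,a_i\min(1,b_i)$.

**Lemma 8.** $E\psi(Q-V)\le4\Gamma$ *and* $\Lambda+\Gamma\le C\min(\varepsilon_1,\varepsilon_2)$. *No normalization of $W$ is needed.*

*Proof.* Let $T=Q-V=\sum_i\sum_{j\in N_i}\eta_{ij}$. Let $\tau(t)=\max(-1,\min(t,1))$, so that $\psi(T)=T\tau(T)$.

Fix $j\in N_i$, and put $A=\{i,j\}$ and $A'=I\setminus(N_i\cup N_j)$. Let $T_{ij}$ be the sum of the $\eta_{kl}$ with $k,l\in A'$. For such $k,l$ we have $\nu(\{k,l\})\subset A'\cup\nu(A)$. So $T_{ij}$ is measurable with respect to $\sigma(X_{A'})\vee\mathcal M_{A'}\vee\mathcal M_{\nu(A)}$, and CND gives $E\,\eta_{ij}\tau(T_{ij})=0$. Since $|T-T_{ij}|\le2b_i+2b_j$,
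$$E\psi(T)=\sum_i\sum_{j\in N_i}E\,\eta_{ij}\big(\tau(T)-\tau(T_{ij})\big)\le\sum_i\sum_{j\in N_i}E|\eta_{ij}|\min(2,2b_i+2b_j)\le4\Gamma.$$

*The bound by $\varepsilon_1$.* By (3) and Hölder's inequality, $\Lambda\le2\varepsilon_1$. Put $\ell_i=\sum_{j\in N_i}m_j$, so that $\|a_i\|_{3/2}\le2m_i\ell_i$. Using $\min(1,b)\le\sqrt b$, then Hölder and Cauchy–Schwarz,
$$\Gamma\le\sum_i\|a_i\|_{3/2}\|b_i\|_{3/2}^{1/2}\le2^{3/2}\Big(\sum_im_i\ell_i^2\Big)^{1/2}\Big(\sum_im_i\sum_{k\in N_i}m_k\ell_k\Big)^{1/2}=2^{3/2}\varepsilon_1 .$$

*The bound by $\varepsilon_2$.* The function $\Psi(t)=\int_0^t\min(1,\sqrt s)\,ds$ is convex, increasing and comparable to $\min(t,t^{3/2})$. Call a nonnegative family $(s_i)$ *controlled* if $\sum_iE\Psi(s_i)\le CD\varepsilon_2$.

The family $u_i=D^2X_i^2$ is controlled, and the sum of two controlled families is controlled. By Jensen's inequality and $\Psi(0)=0$, the averages $D^{-1}\sum_{j\in N_i}s_j$ of a controlled family are controlled. The relations
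$$y_i^2\le\frac1D\sum_{j\in N_i}u_j,\qquad Dx_iy_i\le u_i+y_i^2,\qquad q_i=\frac1D\sum_{j\in N_i}Dx_jy_j$$
show that $(y_i^2)$ and $(q_i)$ are controlled. With $u_{ij}=(u_i+u_j)/2$,
$$Da_i\le\frac1D\sum_{j\in N_i}\Big(u_{ij}+E[u_{ij}\mid\mathcal M_{\nu(\{i,j\})}]\Big).$$
By the conditional Jensen inequality, $(Da_i)$ is controlled, and hence so is its average $(b_i)$.

Thus $s_i=u_i+y_i^2+q_i+Da_i+b_i$ is controlled. Each of $Dx_i\psi(y_i)$, $Dx_i\psi(\sqrt{q_i})$ and $Da_i\min(1,b_i)$ is at most $\min(s_i,s_i^{3/2})$. Summing over $i$ gives $\Lambda+\Gamma\le C\varepsilon_2$. ∎

**Proof of Theorem 2.** Combine Theorem 1(b), Lemma 8 and the inequality $\psi(s+t)\le2\psi(s)+2\psi(t)$. For (4), note that $EV=EQ=1$ and $\varepsilon_1\le\mu_3^3\sum_i d_i^2$. ∎

**Proof of Theorem 3.** Take all $\mathcal M_i$ trivial. Then $V=1$, so $d_K(W,Z)\le C(\Lambda+\Gamma)$. We have
$$\beta_{\rm BKR}=\sum_i\big(E[x_iy_i^2]+E[x_iy_i]\,Ey_i\big),$$
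and $\Lambda\le2\beta_{\rm BKR}$ by (3). Since $y\le1+y^2$,
$$a_i\le x_iy_i+E[x_iy_i]\le(x_i+Ex_i)+\big(x_iy_i^2+E[x_iy_i^2]\big).$$
By symmetry, $\sum_i(x_i+Ex_i)b_i=\sum_ka_k(y_k+Ey_k)$. Therefore
$$\Gamma\le2\sum_iE[x_iy_i^2]+\sum_kE\big[(x_ky_k+E[x_ky_k])(y_k+Ey_k)\big]=3\beta_{\rm BKR}.\qquad∎$$

## 7. Empirical processes

For each $n$, let $(\xi_i)$ be a CND family on $n$ vertices, with values in a fixed Polish space and with $\mathcal G$ not depending on $n$. Let $P_i$ be the conditional law of $\xi_i$ given $\mathcal M_{\nu(i)}$. For numbers $\delta_n\ge1$ put
$$X_i(h)=\frac{h(\xi_i)-P_ih}{\sqrt{n\delta_n}},\qquad \mathbb G_n(h)=\sum_iX_i(h),$$
$$V_n(h,h')=\sum_i\sum_{j\in N_i}E[X_i(h)X_j(h')\mid\mathcal M_{\nu(\{i,j\})}].$$

Theorems 3.4 and 3.5 of [LS] assert stable convergence of $\mathbb G_n$, with $\delta_n=1$, under a bracketing condition in the unconditional $L^2$ norm. They require bounded degrees, possibly after removing boundedly many vertices.

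**An additional hypothesis is needed there.** Let $\zeta$ be uniform on $[0,1]$. Let $\xi_i$ equal $\zeta$ or $2$ according to independent fair coins. Take a cycle as the graph, $\mathcal M_i=\mathcal G=\sigma(\zeta)$, and $h_t=1_{(-\infty,t]}$ for $t\in[0,1]$.

The hypotheses of [LS, Theorem 3.4] hold: the bracketing numbers are polynomial, and $V_n(h_s,h_t)=\frac141\{\zeta\le s\wedge t\}$ is $\mathcal G$-measurable and constant in $n$. However,
$$\mathbb G_n(h_t)=Z_n1\{\zeta\le t\},\qquad Z_n\Rightarrow N(0,1/4).$$
The modulus of continuity in the $L^2$ metric $\sqrt{|s-t|/2}$ equals $|Z_n|$ at every scale. So the asserted convergence to a process with uniformly continuous paths fails. This phenomenon is known for exchangeable sequences [BR].

We exclude it by a domination hypothesis. Under that hypothesis, neither bounded degrees nor an entropy condition is needed.

**Theorem 9.** *Let $P_0$ be a probability measure and $\mathcal H$ any countable $P_0$-Donsker class. Assume:*

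1. *$P_i\le\lambda P_0$ almost surely, for a fixed integer $\lambda$;*
2. *$n^{-1}\sum_id_i^\alpha=O(\delta_n^\alpha)$ for some $\alpha>1$, and $\delta_n=o(n)$;*
3. *for all $h,h'\in\mathcal H$, $V_n(h,h')$ converges in probability to a $\mathcal G$-measurable variable $K(h,h')$.*

*Then $\mathbb G_n$ converges $\mathcal G$-stably in $\ell^\infty(\mathcal H)$ to a mixed Gaussian process with conditional covariance $K$. That is, for each $U\in\mathcal G$ with $P(U)>0$, it converges weakly under $P(\cdot\mid U)$ to a tight limit whose finite-dimensional laws are the corresponding mixtures of $N(0,K)$.*

*Proof.* Write $\delta=\delta_n$. We may assume $P_0h=0$ for all $h\in\mathcal H$.

*Equicontinuity.* Let $\|\cdot\|_\eta$ denote the supremum of the absolute value over all $g=h-h'$ with $h,h'\in\mathcal H$ and $\|g\|_{L^2(P_0)}<\eta$. Put
$$\omega_\eta(m)=E\Big\|\sum_{l\le m}\epsilon_lg(\zeta_l)\Big\|_\eta ,$$
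where the $\zeta_l$ are i.i.d. with law $P_0$ and the $\epsilon_l$ are independent random signs. We use symmetrization and the following facts from [VW, Section 2.3]. A centered Donsker class has an integrable envelope, is totally bounded in $L^2(P_0)$, and satisfies $\lim_{\eta\downarrow0}\limsup_m\omega_\eta(m)/\sqrt m=0$. Thus for each $\rho>0$ there are $\eta>0$ and $C_\rho$ with
$$\omega_\eta(m)\le\rho\sqrt m+C_\rho\qquad\text{for all }m.$$

Let $A$ be a set of pairwise non-adjacent vertices. By CND, the law of $\xi_i$ given $\mathcal M_{I\setminus A}$ and $\xi_{A\setminus\{i\}}$ is $P_i$ for each $i\in A$. So, given $\mathcal M_{I\setminus A}$, these variables are independent with laws $P_i$. We claim that
$$E\Big\|\sum_{i\in A}\big(g(\xi_i)-P_ig\big)\Big\|_\eta\le4\,\omega_\eta(\lambda|A|).\tag{12}$$

To see this, condition on $\mathcal M_{I\setminus A}$. For each $i$, take $\lambda$ draws from $P_0$, and accept each with probability $\lambda^{-1}dP_i/dP_0$ evaluated at the draw. Some draw is accepted with probability $1-(1-1/\lambda)^\lambda\ge1/2$, and the first accepted draw then has law $P_i$. Discarding all other draws cannot increase the expected norm of the signed sum. Jensen's inequality in the indicators of acceptance therefore gives $E\|\sum_{i\in A}\epsilon_ig(\xi_i)\|_\eta\le2\omega_\eta(\lambda|A|)$. Symmetrization yields (12).

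As in Janson [Ja], we now split the graph into color classes. Greedy coloring gives vertex $i$ a color at most $d_i$. The class sizes $n_1,\dots,n_\chi\ge1$ thus satisfy $\sum_kk^\alpha n_k=O(n\delta^\alpha)$. By Cauchy–Schwarz,
$$\sum_k\sqrt{n_k}\le\sqrt{n\delta}+\Big(\sum_kk^\alpha n_k\Big)^{1/2}\Big(\sum_{k>\delta}k^{-\alpha}\Big)^{1/2}=O(\sqrt{n\delta}).$$
Also $\chi^{\alpha+1}=O(n\delta^\alpha)$, so $\chi=o(\sqrt{n\delta})$. Summing (12) over the classes gives $\limsup_nE\|\mathbb G_n\|_\eta=O(\rho)$. Hence $\mathbb G_n$ is asymptotically equicontinuous under every $P(\cdot\mid U)$.

*Finite-dimensional laws.* Let $h$ be a linear combination of elements of $\mathcal H$, and extend $K$ bilinearly. Put $L=(n/\delta)^{1/20}$, let $h_L$ be $h$ clipped to $[-L,L]$, and set
$$X_i'=1\{d_i\le L\delta\}\,X_i(h_L).$$
Primes will mark the quantities formed from $X'$.

Any family whose $i$th member is $\sigma(\xi_i)\vee\mathcal M_{\nu(i)}$-measurable is again CND. Indeed, apply the definition to $A$ and $I\setminus(A\cup\nu(A))$, and adjoin $\mathcal M_{\nu(A)}$ to both σ-fields. So $X(h)$, $X'$ and their difference are centered CND.

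By assumption 1, $\|X_i(h)\|_2$ and $\|X_i'\|_2$ are $O((n\delta)^{-1/2})$ uniformly in $i$, and
$$e_i:=\|X_i(h)-X_i'\|_2\le\sqrt{\frac{\lambda}{n\delta}}\,\Big(\|h-h_L\|_{L^2(P_0)}+\|h\|_{L^2(P_0)}1\{d_i>L\delta\}\Big).$$
By assumption 2, $\sum_id_i=O(n\delta)$ and $\sum_id_i1\{d_i>L\delta\}=O(n\delta L^{1-\alpha})$. Hence $(n\delta)^{-1/2}\sum_id_ie_i\to0$. It follows that
$$E(\mathbb G_n(h)-W')^2\le\sum_id_ie_i^2\to0,\qquad E|V_n(h,h)-V'|=O\Big((n\delta)^{-1/2}\sum_id_ie_i\Big)\to0 .$$

Moreover, $\varepsilon_1'\le8L^5\sqrt{\delta/n}\to0$. Lemma 8 and assumption 3 give $Q'\to K(h,h)$ in probability.

Under $P(\cdot\mid U)$, the field $X'$ satisfies (CC) and $\Lambda'\to0$. Lemma 7(i) gives $E[Q'_-\mid U]\to0$, so $K(h,h)\ge0$. Lemma 7(ii), applied to sine and cosine, then gives
$$E\big[e^{\mathrm i\mathbb G_n(h)}\mid U\big]\to E\big[e^{-K(h,h)/2}\mid U\big].$$
This identifies the finite-dimensional limits. Together with equicontinuity and total boundedness, it proves the theorem [VW, Theorems 1.5.4 and 1.5.7]. ∎
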